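\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\bh}{{\mathbf{h}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\Sym}{{\operatorname{Sym}}}
\newcommand{\Alt}{{\operatorname{Alt}}}
\newcommand\GL{{\operatorname{GL}}}
\newcommand\PGL{{\operatorname{PGL}}}
\newcommand\SL{{\operatorname{SL}}}
\newcommand\PSL{{\operatorname{PSL}}}
\let\al=\alpha
\let\eps=\varepsilon
\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Pairwise $p$-singular sets]{Pairwise $p$-singular sets in symmetric
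 and general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{$p$-singular families, Steinberg-like characters, Delsarte bound}

\subjclass[2020]{20C15, 20C30, 20C33, 05D05}

\begin{abstract}
A subset of a finite group is a $p$-singular family if the quotient of any two
distinct members has order divisible by the prime $p$. Lindzey conjectured
that no such family is larger than a Sylow $p$-subgroup in two situations: for
symmetric groups and $p=2$, and for $\GL_n(q)$ and $p\mid q$. We show that the
first conjecture fails for $S_7$, and indeed for almost all $S_n$, and we find
the exact maximum when $n=2^a+2^b-1$. We prove the bound in the second
conjecture for every $n$ and all sufficiently large $q$. For this we construct
an analogue, with non-negative real multiplicities, of the Steinberg-like
characters of Malle and Zalesski.
\end{abstract}

\maketitle

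\section{Introduction}

Let $G$ be a finite group and $p$ a prime. An element of $G$ is
\emph{$p$-singular} if its order is divisible by $p$. A subset
$\cF\subseteq G$ is a \emph{$p$-singular family} if $xy^{-1}$ is $p$-singular
for all distinct $x,y\in\cF$, and $\al_p(G)$ denotes the largest size of such
a family. Sylow $p$-subgroups show that $\al_p(G)\ge|G|_p$. A class function is
\emph{$p$-vanishing} if it is zero on all $p$-singular elements, and
\emph{positive} if it is a linear combination of irreducible characters with
non-negative real coefficients. Malle and Zalesski \cite{MZ} call a
$p$-vanishing character of degree $|G|_p$ \emph{Steinberg-like}. By a
\emph{Steinberg-like function} we mean a positive $p$-vanishing class function
$f$ with $f(1)=|G|_p$ and $(f,1_G)=1$.

The invariant $\al_p(G)$ was introduced by Lindzey \cite{Li}. He observed that
$\al_p(G)=|G|_p$ whenever $G$ has a Steinberg-like function. The sum of the
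hook characters of $S_n$ is $2$-vanishing, and he deduced from this that
$\al_2(S_n)\le2^{n-1}$, with equality when $n$ is a power of~$2$. This proved a
conjecture of K\"orner on reversing families of permutations. He also showed
that $\al_p(\GL_n(q))\le q^{n^2-n}$ for $p\mid q$. The last section of
\cite{Li} contains two conjectures on the extremal families, which assert in
particular that
\begin{itemize}
 \item[(A)] $\al_2(S_n)=|S_n|_2$ for all $n\ge2$;
 \item[(B)] $\al_p(\GL_n(q))=q^{n(n-1)/2}$ for all $n\ge2$ and all powers $q$
  of $p$.
\end{itemize}
Steinberg-like characters of simple groups are rare \cite{MZ,PZ}, and Lindzey
also asks whether simple groups have Steinberg-like functions.

Our first main result refutes (A). Delete the leading digit from the binary
expansion of $n$, and let $r(n)$ be the number of maximal blocks of consecutive
ones in what remains.

\begin{thm}   \label{th1}
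 Let $n\ge2$. Then $\al_2(S_n)\ge2^{n-1-r(n)}$, and $\al_2(S_n)\le2^{n-2}$ if
 $n$ is odd. In particular:
 \begin{enumerate}
  \item[\rm(1)] if $n=2^a+2^b-1$ with $a\ge b\ge1$, then
   $\al_2(S_n)=2^{n-2}=2^{b-1}|S_n|_2$;
  \item[\rm(2)] $\al_2(S_n)\ge 2^{n-1}/\sqrt{2n}$ for all $n$; and
  \item[\rm(3)] for every $\eps>0$, the integers $n$ with
   $\al_2(S_n)\ge n^{1/4-\eps}|S_n|_2$ have density~$1$.
 \end{enumerate}
\end{thm}

Thus $\al_2(S_7)=32$ while $|S_7|_2=16$. For $n=2^k-1$ with $k\ge2$, the
maximum is $(n+1)/4$ times the order of a Sylow $2$-subgroup.

Our second main result proves (B) over large fields.

\begin{thm}   \label{th2}
 For every $n\ge2$ there is a number $q_0(n)$ with the following property. Let
 $q\ge q_0(n)$ be a power of a prime $p$, and let $G$ be one of $\GL_n(q)$,
 $\SL_n(q)$, $\PGL_n(q)$, $\PSL_n(q)$. Then $G$ has a Steinberg-like function,
 and so $\al_p(G)=q^{n(n-1)/2}$.
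\end{thm}

Real multiplicities are essential here. By Pellegrini and Zalesski \cite{PZ},
the Steinberg character is the only Steinberg-like character of $\PSL_n(q)$
once $n$ is large, and it does not contain $1_G$. Theorem~\ref{th2} answers
Lindzey's question positively for these groups when $q\ge q_0(n)$, and
Corollary~\ref{cor:alt} answers it negatively for almost all alternating groups
at $p=2$. We do not decide (B) for $q<q_0(n)$. The exact value of $\al_2(S_n)$
also remains open when $n$ is neither a $2$-power nor as in
Theorem~\ref{th1}(1).

Both proofs start from \cite{MZ}. The upper bound for odd $n$ comes from the sum
of every second hook character, which is shown there to be $2$-vanishing. For
linear groups, the generalised restriction of \cite[Lemma~2.5]{MZ} takes a
Steinberg-like function to a function of degree~$1$ on the split torus, so $1_G$
can be its only constituent in the principal series. We therefore take all other
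constituents from non-split tori. Vanishing on $p$-singular elements then
becomes a system of marginal conditions on their multiplicities, which we solve
exactly by perturbing the uniform distribution.

Section~\ref{sec:prel} contains two general lemmas. Symmetric groups are treated
in Section~\ref{sec:sym}, where we also obtain an exponential bound for odd
primes (Proposition~\ref{prop:odd}). The perturbation argument concerns only
abelian groups and is given in Section~\ref{sec:ab}
(Proposition~\ref{prop:ext}). It is applied to $\GL_n(q)$ in
Section~\ref{sec:GL}, which ends with the proofs of the main theorems.

\section{Preliminaries}   \label{sec:prel}

We write $|G|_p$ for the $p$-part of $|G|$, $\Irr(G)$ for the set of irreducible
characters of $G$, $1_G$ for the trivial character, and $(\ ,\ )$ for the usual
inner product. If $\eta$ is a character of a subgroup then $\eta^G$ is the
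induced character.

The first lemma is Delsarte's linear programming bound \cite{De}, in the form
used in \cite{Li}.

\begin{lem}   \label{lem:LP}
 Let $f$ be a positive $p$-vanishing class function of $G$ with $(f,1_G)=1$, and
 $\cF$ a $p$-singular family. Then $|\cF|\le f(1)$. If equality holds, then
 $\sum_{x\in\cF}\rho(x)=0$ for every non-trivial irreducible representation
 $\rho$ whose character occurs in $f$.
\end{lem}

\begin{proof}
Let $\chi\in\Irr(G)$ be afforded by a unitary representation $\rho$, and put
$A_\chi=\sum_{x\in\cF}\rho(x)$. Then
$\sum_{x,y\in\cF}\chi(xy^{-1})=\operatorname{tr}(A_\chi A_\chi^*)\ge0$. Hence
$$|\cF|\,f(1)=\sum_{x,y\in\cF}f(xy^{-1})
  =|\cF|^2+\sum_{\chi\ne1_G}(f,\chi)\operatorname{tr}(A_\chi A_\chi^*),$$
and both claims follow.
\end{proof}

The second is the counterpart for families of generalised restriction.

\begin{lem}   \label{lem:lift}
 Let $P\le G$ and let $U$ be a normal $p$-subgroup of $P$. Then
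 $\al_p(G)\ge|U|\,\al_p(P/U)$.
\end{lem}

\begin{proof}
Take the preimage in $P$ of a $p$-singular family of $P/U$. The quotient of two
distinct members is either a non-trivial element of $U$ or has $p$-singular
image in $P/U$. In both cases it is $p$-singular.
\end{proof}

\section{Symmetric and alternating groups}   \label{sec:sym}

\subsection{Upper bounds}

Let $n\ge2$ and let $\rho$ be the reflection representation of $S_n$, of degree
$n-1$. The characters $\Lambda^j$ of its exterior powers, $0\le j\le n-1$, are
the $n$ irreducible hook characters. For $t\in\CC$ set
$$\gamma_t(g)=\det(1+t\rho(g))=\sum_{j=0}^{n-1}t^j\Lambda^j(g).$$
If $g$ has cycle lengths $l_1,\ldots,l_c$, including fixed points, then
\begin{equation}   \label{eq:det}
 (1+t)\,\gamma_t(g)=\prod_{i=1}^c\big(1-(-t)^{l_i}\big).
\end{equation}
The two characters in the next proof are those of \cite[\S6.2]{MZ}, and the
inequality in (a) is due to Lindzey \cite{Li}.

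\begin{prop}   \label{prop:upper}
 Let $n\ge2$.
 \begin{enumerate}
  \item[\rm(a)] We have $\al_2(S_n)\le2^{n-1}$, with equality if and only if $n$
   is a $2$-power.
  \item[\rm(b)] If $n$ is odd then $\al_2(S_n)\le2^{n-2}$.
 \end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{eq:det}, $\gamma_1$ is a $2$-vanishing character of degree
$2^{n-1}$, so Lemma~\ref{lem:LP} gives the bound. If $n$ is a $2$-power then
$|S_n|_2=2^{n-1}$. Conversely, if $|\cF|=2^{n-1}$ then
$\sum_{x\in\cF}\rho(x)=0$. So all entries of the sum of the permutation matrices
of the members of $\cF$ equal $|\cF|/n$, and $n$ divides $2^{n-1}$.

(b) Letting $t\to-1$ in \eqref{eq:det} we see that $\gamma_{-1}$ vanishes off
the $n$-cycles, which have odd order. So
$(\gamma_1+\gamma_{-1})/2=\sum_{j\text{ even}}\Lambda^j$ is a $2$-vanishing
character of degree $2^{n-2}$ containing the trivial character once. Now apply
Lemma~\ref{lem:LP}.
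\end{proof}

For odd primes the relevant function $\gamma_t$ is not positive, but the rank
argument of Haemers \cite{Ha} still applies.

\begin{prop}   \label{prop:odd}
 For every prime $p$ and $n\ge2$ we have $\al_p(S_n)\le\binom{2n-2}{n-1}$.
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive $p$th root of unity. By \eqref{eq:det},
$\gamma_{-\zeta}$ is $p$-vanishing and non-zero at the identity. So for a
$p$-singular family $\cF$ the matrix $(\gamma_{-\zeta}(xy^{-1}))_{x,y\in\cF}$
has rank $|\cF|$. On the other hand $(\Lambda^j(xy^{-1}))_{x,y}$ has rank at
most $\Lambda^j(1)^2$, and $\sum_j\binom{n-1}{j}^2=\binom{2n-2}{n-1}$.
\end{proof}

\subsection{Large families for $p=2$}

We multiply two families whose supports have one point in common.

\begin{lem}   \label{lem:glue}
 Let $\Omega=\Omega_1\cup\Omega_2$ be a finite set with
 $|\Omega_1\cap\Omega_2|=1$. Let $Q$ be a $2$-subgroup of $\Alt(\Omega_1)$ and
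 $\cF$ a $2$-singular family in $\Sym(\Omega_2)$. Then $Q\cF$ is a $2$-singular
 family in $\Sym(\Omega)$ of size $|Q|\,|\cF|$.
\end{lem}

\begin{proof}
Let $(u,x)\ne(u',x')$ lie in $Q\times\cF$. Then $(ux)(u'x')^{-1}$ is conjugate
to $vg$, where $v=u'^{-1}u\in Q$ and $g=xx'^{-1}\in\Sym(\Omega_2)$. It suffices
to show that $vg$ has even order. If $v=1$ this holds because $x\ne x'$.
Otherwise $v$ is an even permutation of even order, so it has at least two
cycles of even length. One of them avoids the point of $\Omega_1\cap\Omega_2$.
Its points are fixed by $g$, so it is also a cycle of $vg$.
\end{proof}

For $|\Omega_1|=4$ this gains a factor~$4$ with three new points. That is also
the rate of the reversing families of Harcos and Solt\'esz \cite{HS}, and the
lemma should be viewed as a relative of their construction.

\begin{prop}   \label{prop:lower}
 For all $n\ge1$ we have $\al_2(S_n)\ge2^{n-1-r(n)}$.
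\end{prop}

\begin{proof}
Define $\delta(n)$ by $\al_2(S_n)=2^{n-1-\delta(n)}$, so $\delta(1)=0$.
Lemma~\ref{lem:lift}, applied to the base group of $S_2\wr S_m\le S_{2m}$, gives
$$\delta(2m)\le\delta(m).$$
For $b\ge1$, a Sylow $2$-subgroup of $A_{2^b}$ has order $2^{2^b-2}$, so
Lemma~\ref{lem:glue} gives
$$\delta(m+2^b-1)\le\delta(m)+1.$$
We show that $\delta(n)\le r(n)$ by induction on $n$. If $n=2m$ then
$r(n)=r(m)$ and the first inequality applies. If $n>1$ is odd, let $b\ge1$ be
the length of the final block of ones in the binary expansion of $n$ with its
leading digit deleted. Then $n=m+2^b-1$ with $m\ge1$ and $r(m)=r(n)-1$, and the
second inequality applies.
\end{proof}

\begin{cor}   \label{cor:alt}
 Suppose that the binary expansion of $n$ has two adjacent ones, neither of them
 the leading digit. Then $\al_2(S_n)>|S_n|_2$ and $\al_2(A_n)>|A_n|_2$, and
 neither group has a Steinberg-like function for $p=2$.
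\end{cor}

\begin{proof}
Let $d(n)$ be the number of such pairs of adjacent ones. The binary expansion of
$n$ contains $s=1+r(n)+d(n)$ ones, and $|S_n|_2=2^{n-s}$. So
Proposition~\ref{prop:lower} reads
\begin{equation}   \label{eq:ratio}
 \al_2(S_n)\ge2^{d(n)}|S_n|_2.
\end{equation}
At least half of any family in $S_n$ lies in one coset of $A_n$, and can be
translated into $A_n$. Hence also $\al_2(A_n)\ge2^{d(n)}|A_n|_2$. The last claim
follows from Lemma~\ref{lem:LP}.
\end{proof}

\section{Functions on abelian groups}   \label{sec:ab}

In this section $C$ is a finite abelian group, written additively, and $\Sigma$
is a set of non-zero elements of $C$. For $H\le C$ we call $\eta\in\Irr(H)$
\emph{generic} if $\eta(y)\ne1$ for all $y\in\Sigma\cap H$. Every function
$\vhi:H\to\CC$ can be written uniquely as
$$\vhi=\frac1{|H|}\sum_{\eta\in\Irr(H)}u(\eta)\,\eta,$$
and we call $u$ the \emph{density} of $\vhi$. We say that $\vhi$ is
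\emph{$\eps$-admissible} if $u$ is real, vanishes at the non-generic characters,
and satisfies $|u-1|\le\eps$ at the generic ones.

\begin{prop}   \label{prop:ext}
 For all $s,t\ge1$ there is a constant $c=c(s,t)$ with the following property.
 Let $|\Sigma|\le t$, let $H_1,\ldots,H_s\le C$, and let $R\ge c$. Suppose that
 for each $j$, every element of $\Sigma\setminus H_j$ has order at least $R$
 modulo $H_j$. Let $\vhi$ be a function on $H_1\cup\cdots\cup H_s$ whose
 restriction to each $H_j$ is $\eps$-admissible, where $0\le\eps\le1$. Then
 $\vhi$ extends to a $c(\eps+1/R)$-admissible function on $C$.
\end{prop}

The proof corrects errors by alternating sums over cubes, a device familiar from
the theory of signed designs \cite{GJ}.

\begin{proof}
Let $\cH$ be the set of intersections of non-empty subfamilies of
$H_1,\ldots,H_s$, so $|\cH|<2^s$. Put $\delta=t/R$. If $H\in\cH$ and
$y\in\Sigma\setminus H$ then $y$ has order at least $R$ modulo $H$. So at most a
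proportion $1/R$ of the extensions of a given $\eta\in\Irr(H)$ to
$\langle H,y\rangle$ are trivial on $y$. Consequently:
\begin{itemize}
 \item[$(*)$] if $H\in\cH$, $H\le K\le C$ and $\eta\in\Irr(H)$ is generic, then
  at most a proportion $\delta$ of the extensions of $\eta$ to $K$ are
  non-generic.
\end{itemize}
All extensions of a non-generic character are non-generic.

Let $X=\Irr(C)$. For $H\le C$ let $H^\perp\le X$ be the annihilator of $H$, and
let $E_H$ be the operator that averages a function on $X$ over the cosets of
$H^\perp$. Then $E_HE_J=E_{H\cap J}$. We regard functions on $\Irr(H)$ as
functions on $X$ that are constant on these cosets. If a function on $C$ has
density $u$, its restriction to $H$ has density $E_Hu$. We write $\|\cdot\|$ for
the maximum norm.

For $H\in\cH$ let $u_H$ be the density of $\vhi|_H$. Then $E_Ju_H=u_{H\cap J}$
for $J\in\cH$. By $(*)$, applied with $K$ some $H_j$ containing $H$, the
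function $\vhi|_H$ is $(\eps+\delta)$-admissible. Let $D\subseteq X$ be the set
of generic characters, with characteristic function $1_D$. We need a real
function $u$ supported on $D$ and close to $1_D$, such that all the
\emph{errors} $u_H-E_Hu$, $H\in\cH$, are zero.

Start with $u=1_D$. By $(*)$ all errors have norm at most $\eps+2\delta$. We go
through the members of $\cH$ in order of increasing size, and remove their
errors one at a time while keeping $u$ supported on $D$. Suppose that the errors
of $J_1,\ldots,J_k$ have been removed, and that $H$ is the next member, with
error $e$. Each $H\cap J_i$ is a proper subgroup of $H$, so is one of
$J_1,\ldots,J_k$. Therefore $e$ lies in the space $V$ of real functions on
$\Irr(H)$ which vanish at the non-generic characters and are annihilated by all
$E_{J_i}$.

For $\kappa=(\kappa_1,\ldots,\kappa_k)\in J_1^\perp\times\cdots\times J_k^\perp$
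and $I\subseteq\{1,\ldots,k\}$ put $\kappa_I=\prod_{i\in I}\kappa_i$. For
$\theta\in X$ let $\omega(\theta,\kappa)=1$ if all $2^k$ characters
$\theta\kappa_I$ lie in $D$, and $\omega(\theta,\kappa)=0$ otherwise. For
$v\in V$ define
$$(Lv)(\theta)=\operatorname*{avg}_{\kappa}\ \omega(\theta,\kappa)
  \sum_I(-1)^{|I|}\,v(\theta\kappa_I).$$
Then $Lv$ is supported on $D$ and $\|Lv\|\le2^k\|v\|$. The involution that
replaces $(\theta,\kappa_i)$ by $(\theta\kappa_i,\kappa_i^{-1})$ preserves the
coset $\theta J_i^\perp$ and the value of $\omega$, and changes the sign of the
alternating sum. Hence $E_{J_i}Lv=0$ for all $i$.

Without the factor $\omega$, the formula would give $\prod_i(1-E_{J_i})v=v$. For
$I\ne\emptyset$, the character $\theta\kappa_I$ is uniformly distributed over
the extensions of the restriction of $\theta$ to $\bigcap_{i\in I}J_i\in\cH$. So
if $\theta\in D$, then by $(*)$ we have $\omega(\theta,\kappa)=0$ for at most a
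proportion $2^k\delta$ of all $\kappa$, and
$$|(Lv)(\theta)-v(\theta)|\le4^k\delta\|v\|.$$
Put $Tv=v-E_HLv$. This function vanishes at the non-generic characters of $H$
and is annihilated by the $E_{J_i}$, so $Tv\in V$. Averaging the last inequality
over the extensions of a generic character of $H$, and using $(*)$ once more, we
get
$$\|Tv\|\le(4^k+1)\,\delta\,\|v\|\le\tfrac12\|v\|,$$
provided that $R$ is large enough in terms of $s$ and $t$.

Now set $w=L(e+Te+T^2e+\cdots)$. Then $w$ is supported on $D$, and
$$E_Hw=e,\qquad E_{J_i}w=0\quad(1\le i\le k),\qquad \|w\|\le2^{k+1}\|e\|.$$
Replacing $u$ by $u+w$ removes the error of $H$ and leaves those of the $J_i$
equal to zero. It multiplies the largest among $\|u-1_D\|$ and the norms of the
errors by at most $1+2^{k+1}$. After fewer than $2^s$ steps all errors vanish,
and $\|u-1_D\|$ is at most $\eps+2\delta$ times a constant depending only on
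$s$. The function on $C$ with density $u$ is the required extension.
\end{proof}

\section{Linear groups in defining characteristic}   \label{sec:GL}

Throughout this section $q>4$ is a power of $p$. We fix an embedding of
$\overline{\FF}_q^\times$ into $\QQ/\ZZ$. The Frobenius map then becomes
multiplication by $q$.

\subsection{Functions on anisotropic tori}

For $h\ge1$ let $C_h$ be the subgroup of $\QQ/\ZZ$ of order $q^h+1$. If $h$ and
$h'$ have the same $2$-part, then $C_h\cap C_{h'}=C_{\gcd(h,h')}$. For
$0\ne y\in C_h$, the \emph{point} $[h,y]$ is the pair consisting of the $2$-part
of $h$ and the orbit $\{q^jy\mid j\ge0\}$. Its \emph{weight} is the least $h'$
with the same $2$-part as $h$ such that $y\in C_{h'}$. This is a divisor of $h$
with $h/h'$ odd. The weight of a finite set of points is the sum of their
weights.

For a tuple $\bh=(h_1,\ldots,h_r)$ of positive integers, possibly empty, put
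$|\bh|=\sum h_i$ and $C_\bh=C_{h_1}\times\cdots\times C_{h_r}$. For $y\in C_\bh$
let $P(y)$ be the \emph{set} of points $[h_i,y_i]$ with $y_i\ne0$. Its weight is
at most $|\bh|$. The weight is smaller than $|\bh|$ precisely when $y$ lies in
the kernel of one of the following homomorphisms $C_\bh\to\QQ/\ZZ$:
\begin{enumerate}
 \item[(i)] $y\mapsto y_i$;
 \item[(ii)] $y\mapsto(q^{h'}+1)y_i$, where $h'\mid h_i$ and $h_i/h'>1$ is odd;
 \item[(iii)] $y\mapsto y_i-q^ay_j$, where $i\ne j$, $h_i=h_j$ and
  $0\le a<2h_i$.
\end{enumerate}
We call these kernels the \emph{degenerate subgroups} of $C_\bh$. Their number
is bounded in terms of $|\bh|$. Each of them is identified with some $C_{\bh'}$,
$|\bh'|<|\bh|$, by deleting the $i$th coordinate in cases (i) and (iii), and by
replacing $h_i$ with $h'$ in case~(ii).

Let $\|z\|$ denote the distance of $z\in\QQ/\ZZ$ from $0$. We call $y\in C_\bh$
\emph{small} if $\|q^jy_i\|\le2/q$ for all $i$ and all $j\ge0$. The notions of
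Section~\ref{sec:ab} will always refer to the set $\Sigma$ of non-zero small
elements. Observe that the identifications just described preserve both $P(y)$
and smallness.

\begin{lem}   \label{lem:small}
 Let $\bh=(h_1,\ldots,h_r)$.
 \begin{enumerate}
  \item[\rm(a)] The group $C_\bh$ has at most $5^{|\bh|}$ small elements.
  \item[\rm(b)] A small element outside a degenerate subgroup $H$ has order at
   least $q/4$ modulo $H$.
  \item[\rm(c)] Let $\theta=(\theta_1,\ldots,\theta_r)\in\Irr(C_\bh)$ be
   generic. Then $\theta_i^{q^a}\ne\theta_i$ for $0<a<2h_i$, and in particular
   $\theta_i\ne1$. Moreover, $\theta_i\ne\theta_j^{q^a}$ for all $a\ge0$
   whenever $i\ne j$ and $h_i=h_j$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $\bh=(h)$. Let $y$ be small, and let $z_j\in[-2/q,2/q]$
represent $q^jy$. Then $c_j=qz_j-z_{j+1}$ is an integer with $|c_j|\le2$. As
$z_h=-z_0$, we have $(q^h+1)z_0=\sum_{j<h}c_jq^{h-1-j}$. So $y$ is determined by
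$c_0,\ldots,c_{h-1}$.

(b) The image $z$ of such an element under the homomorphism defining $H$
satisfies $0<\|z\|\le4/q$, so has order at least $q/4$.

(c) The generator $g=1/(q^{h_i}+1)$ of $C_{h_i}$ satisfies $\|q^jg\|<1/q$ for
all $j$. For $0<a<2h_i$, the element with $i$th coordinate $(q^a-1)g$ and all
others zero is therefore small, and it is non-zero because $q$ has order $2h_i$
modulo $q^{h_i}+1$. As $\theta$ is non-trivial on it, the first claim follows.
For the second use the element with $i$th coordinate $g$ and $j$th coordinate
$-q^ag$.
\end{proof}

Let $W_\bh$ be the group of automorphisms of $C_\bh$ generated by the
multiplications of single coordinates by $q$ and the permutations of coordinates
with equal $h_i$. It preserves $\Sigma$ and the sets $P(y)$.

\begin{prop}   \label{prop:Phi}
 For every $m\ge0$ there is a constant $c_m$ such that the following holds for
 all $q\ge c_m$. There is a complex valued function $\Phi$ on the sets of points
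 of weight at most $m$, with $\Phi(\emptyset)=1$, such that for every $\bh$ with
 $|\bh|\le m$ the function
 $$\vhi_\bh:C_\bh\to\CC,\qquad y\mapsto\Phi(P(y)),$$
 is $(c_m/q)$-admissible.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $m\ge1$, let $q$ be
large, and suppose that $\Phi$ has been defined in weights below $m$. Let $\bh$
be a partition of $m$. Then $\vhi_\bh$ is already defined on the union of the
degenerate subgroups. On a degenerate subgroup identified with $C_{\bh'}$ it
equals $\vhi_{\bh'}$, so is $(c_{m-1}/q)$-admissible. By
Lemma~\ref{lem:small}(a) and~(b) we can apply Proposition~\ref{prop:ext} with
$R=q/4$, and with $s,t$ bounded in terms of $m$. This extends $\vhi_\bh$ to a
$(c_m/q)$-admissible function on $C_\bh$, for some $c_m\ge c_{m-1}$ depending
only on $m$. The union of the degenerate subgroups, and the given function on
it, are $W_\bh$-invariant. After averaging over $W_\bh$ we may thus assume that
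the extension is $W_\bh$-invariant.

A set $P$ of points of weight exactly $m$ determines a partition $\bh$ of $m$,
given by the weights of its members. The elements $y\in C_\bh$ with $P(y)=P$
form a single $W_\bh$-orbit, and lie in no degenerate subgroup. Define $\Phi(P)$
to be the value of the extension on this orbit. Then $\vhi_\bh$ is that
extension, for every partition $\bh$ of $m$. Reordering $\bh$ only permutes
coordinates, so the induction is complete.
\end{proof}

\subsection{The groups $\GL_n(q)$}

Let $G=\GL_n(q)$ and $m=\lfloor n/2\rfloor$. From now on let $q\ge c_m$, and fix
$\Phi$ as in Proposition~\ref{prop:Phi}. For $|\bh|\le m$ we then have
\begin{equation}   \label{eq:nu}
 \vhi_\bh=\sum_{\theta\in\Irr(C_\bh)}\nu_\bh(\theta)\,\theta,
\end{equation}
where $\nu_\bh$ is non-negative, $W_\bh$-invariant and supported on the generic
characters.

For $x\in\FF_{q^{2h}}^\times$ let $\bar x\in C_h$ be the image of $x^{q^h-1}$ in
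$\QQ/\ZZ$. The homomorphism $x\mapsto\bar x$ is onto $C_h$, with kernel
$\FF_{q^h}^\times$. For $\theta\in\Irr(C_\bh)$ let $\tilde\theta$ be the
corresponding character of $\prod_i\FF_{q^{2h_i}}^\times$.

Consider the commutative $\CC$-algebra freely generated by idempotents
$e_{[h,y]}$, one for each point, and put $e_{[h,0]}=1$. Its monomials correspond
to the finite sets of points, so $\Phi$ is a linear form on the span of the
monomials of weight at most $m$. For an irreducible polynomial $\pi$ over
$\FF_q$ of even degree $2h$, with root $x$, put $e_\pi=e_{[h,\bar x]}$. This
does not depend on the choice of $x$. We define a class function $\psi$ on $G$
by
$$\psi(g)=\Phi\Big(\prod_\pi(2e_\pi-1)\Big),$$
where $\pi$ runs over the irreducible factors of even degree of the
characteristic polynomial of $g$, counted with multiplicity.

The maximal tori of $G$ are, up to conjugacy, the groups
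$T=\prod_{i=1}^l\FF_{q^{k_i}}^\times$ with $\sum k_i=n$.

\begin{lem}   \label{lem:psi}
 Let $T$ be as above and $E=\{i\mid k_i\text{ even}\}$. For $I\subseteq E$ put
 $\bh_I=(k_i/2)_{i\in I}$. Then for $x=(x_1,\ldots,x_l)\in T$ we have
 $$\psi(x)=\sum_{I\subseteq E}(-1)^{|E|-|I|}\,2^{|I|}\,
   \vhi_{\bh_I}\big((\bar x_i)_{i\in I}\big).$$
\end{lem}

\begin{proof}
Let $x_i$ have minimal polynomial $\pi$, of degree $d$. The $i$th factor of $T$
contributes $\pi^{k_i/d}$ to the characteristic polynomial of $x$. We compute
its contribution to the product defining $\psi(x)$, using $(2e_\pi-1)^2=1$.

If $k_i$ is odd then so is $d$, and the contribution is $1$. Let $k_i=2h$. If
$k_i/d$ is even, the contribution is again $1$. In this case
$x_i\in\FF_{q^h}$, so $\bar x_i=0$ and $1=2e_{[h,\bar x_i]}-1$. If $k_i/d$ is
odd, then $d$ is even and the contribution is $2e_\pi-1$. Here $h$ and $d/2$
have the same $2$-part, and $h\equiv d/2\pmod d$, so that
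$x_i^{q^h-1}=x_i^{q^{d/2}-1}$. Hence $e_\pi=e_{[h,\bar x_i]}$. We conclude that
$$\psi(x)=\Phi\Big(\prod_{i\in E}\big(2e_{[k_i/2,\bar x_i]}-1\big)\Big),$$
and expanding the product gives the claim.
\end{proof}

We recall the facts from Deligne--Lusztig theory that we need. View a character
of $T$ as a list $\eta=(\eta_1,\ldots,\eta_l)$ with
$\eta_i\in\Irr(\FF_{q^{k_i}}^\times)$, and let $R(\eta)$ be the associated
Deligne--Lusztig character of $G$. Two lists are \emph{equivalent} if they
differ by reordering and by applying powers of the Frobenius map to individual
entries. Let $W_T$ be the group generated by the Galois groups of the
$\FF_{q^{k_i}}/\FF_q$ and the permutations of factors with equal $k_i$.
\begin{enumerate}
 \item[(R1)] Equivalent lists give the same $R(\eta)$, and inequivalent lists
  give orthogonal ones. The number $(R(\eta),R(\eta))$ is the order of the
  stabiliser of $\eta$ in $W_T$ \cite[Thm.~7.3.4]{Ca}.
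 \item[(R2)] The Steinberg character $\St$ of $G$ is real, $p$-vanishing and of
  degree $q^{n(n-1)/2}$, and $\St\cdot R(\eta)=(-1)^{|E|}\eta^G$, with $E$ as in
  Lemma~\ref{lem:psi} \cite[Thm.~6.5.9, Prop.~7.5.4]{Ca}.
 \item[(R3)] We have $1_G=\frac1{n!}\sum_{w\in S_n}R(1_w)$, where $1_w$ is the
  trivial character of the torus given by the cycle type of $w$. Harish-Chandra
  induction from $\GL_a(q)\times\GL_b(q)$ corresponds to concatenation of lists
  \cite[Cor.~7.6.5, Prop.~7.4.4]{Ca}.
 \item[(R4)] The $R(\eta)$ span the space of class functions of $\GL_n(q)$
  \cite[\S15.4]{DM}.
\end{enumerate}

Let $\bh=(h_1,\ldots,h_r)$ with $|\bh|\le m$, and let $\theta\in\Irr(C_\bh)$ be
generic. By Lemma~\ref{lem:small}(c) the list $\tilde\theta$ has trivial
stabiliser and no trivial entry. So by (R1) and (R2), $(-1)^rR(\tilde\theta)$ is
an irreducible character of $\GL_{2|\bh|}(q)$. Let $\chi_\theta$ be the
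character of $G$ obtained by Harish-Chandra induction from its product with the
trivial character of $\GL_{n-2|\bh|}(q)$. For the empty tuple this is $1_G$.

\begin{thm}   \label{thm:GL}
 We have
 $$\St\cdot\psi=\sum_{\bh}\ \sum_\theta\ 2^{r}\,\nu_\bh(\theta)\,\chi_\theta,$$
 where $\bh=(h_1,\ldots,h_r)$ runs over the partitions with $|\bh|\le m$, and
 $\theta$ over representatives of the $W_\bh$-orbits of generic characters of
 $C_\bh$. This is a Steinberg-like function of $G$.
\end{thm}

\begin{proof}
By (R4) it suffices to compare the inner products of the two sides with each
$R(\eta)$. Given $\eta\in\Irr(T)$, let $\eta'$ be the list of its non-trivial
entries.

Put $b=n-2|\bh|$. By (R3),
$$\chi_\theta=\frac{(-1)^r}{b!}\sum_{w\in S_b}R(\tilde\theta,1_w).$$
As $\tilde\theta$ has trivial stabiliser and no trivial entry, the stabiliser of
$(\tilde\theta,1_w)$ has order $|C_{S_b}(w)|$. Thus (R1) shows that
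$(\chi_\theta,R(\eta))=(-1)^r$ if $\eta'$ is equivalent to $\tilde\theta$, and
that $(\chi_\theta,R(\eta))=0$ otherwise. So the inner product of the right hand
side with $R(\eta)$ equals $(-2)^r\nu_\bh(\theta)$ if $\eta'=\tilde\theta$ for
some $\bh$ and some generic $\theta\in\Irr(C_\bh)$, and is zero in all other
cases.

For the left hand side, (R2) and Frobenius reciprocity give
$$(\St\cdot\psi,R(\eta))=(-1)^{|E|}\,(\psi|_T,\eta).$$
Insert \eqref{eq:nu} into the formula of Lemma~\ref{lem:psi}. The term for
$I\subseteq E$ involves only characters of $T$ whose non-trivial entries are
exactly those indexed by $I$. Hence
$(\psi|_T,\eta)=(-1)^{|E|-r}2^r\nu_\bh(\theta)$ if $\eta'=\tilde\theta$ with
$\theta$ generic, and $(\psi|_T,\eta)=0$ otherwise. This proves the identity.

The left hand side is $p$-vanishing, and has degree $q^{n(n-1)/2}$ because
$\psi(1)=\Phi(\emptyset)=1$. The right hand side is positive. Its term for the
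empty partition is $1_G$, and all other $\chi_\theta$ are orthogonal to $1_G$ by
(R1) and (R3). So it contains $1_G$ with coefficient~$1$.
\end{proof}

\begin{rem}
The families of maximal size are not all translates of Sylow subgroups.
Multiplying one element of a Sylow $p$-subgroup of $G$ by a non-trivial scalar
gives a $p$-singular family of the same size in which some quotient is not
unipotent. So the size, as in (B), is the part of Lindzey's second conjecture
that can hold for $q>2$.
\end{rem}

It remains to deduce the two results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{th1}]
The two bounds are Propositions~\ref{prop:lower} and~\ref{prop:upper}(b). In~(1)
the number $n$ is odd and $r(n)=1$, so the bounds coincide. Its binary expansion
has $b+1$ ones, so $|S_n|_2=2^{n-b-1}$.

Now let $2^u\le n<2^{u+1}$. Then $r(n)\le(u+1)/2$, so $2^{r(n)}\le\sqrt{2n}$,
which gives~(2). If $n$ is chosen uniformly from this interval, its last $u$
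binary digits are independent and uniform. The number $d(n)$ of pairs of
adjacent ones among them then has mean $(u-1)/4$ and variance $O(u)$. By
Chebyshev's inequality, $d(n)\ge(1/4-\eps)\log_2n$ for all but a proportion
$o(1)$ of the interval as $u\to\infty$. So (3) follows from \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $q_0(n)=\max\{5,c_{\lfloor n/2\rfloor}\}$. By Theorem~\ref{thm:GL},
$f=\St\cdot\psi$ is a Steinberg-like function of $\GL_n(q)$. For a scalar matrix
$z$ we have $\St(z)=\St(1)$ and $\psi(z)=1$, so $f(z)=f(1)$. As $f$ is positive,
the centre lies in the kernel of each of its constituents. Hence $f$ defines a
positive $p$-vanishing class function on each of the four groups $G$ in the
statement, with $f(1)=|G|_p$ and $(f,1_G)\ge1$. Applying Lemma~\ref{lem:LP} to
$f/(f,1_G)$ we obtain
$$|G|_p\le\al_p(G)\le|G|_p/(f,1_G).$$
Therefore $(f,1_G)=1$ and $\al_p(G)=|G|_p=q^{n(n-1)/2}$.
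\end{proof}

\end{document}
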